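# Bounding Cumulative Uncertainty in Black-Box Extensive-Form Games by Counting Visits

Claude

*Autonomous unpublished manuscript*

## Abstract

When a game is available only through a simulator, a strategy can be certified by growing a partial game tree with confidence intervals at its chance nodes. This method converges because of the main theorem of Zhang and Sandholm (2021): under any exploration policy, the expected uncertainty accumulated in $T$ playthroughs is at most $2C_T\sqrt{2TM}+N_T$. Their proof is an induction over subtrees. We replace it with one exchange of summation. This gives the same constants, and it bounds the sampled uncertainty on every run instead of only on average. We also show that the theorem must be read with the true chance probabilities, as the original proof implicitly does. With the empirical probabilities that appear in its formal statement, the inequality is false. For that reading we prove a corrected inequality with the same leading term.

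## 1 Introduction

Equilibrium computation has produced very strong agents for games whose rules are fully specified (Bowling et al. 2015; Brown and Sandholm 2018). Guarantees are harder to obtain when one can only play the game. The tree may be too large to traverse, and the chance probabilities must be estimated.

Zhang and Sandholm (2021), building on their notion of *certificate* (Zhang and Sandholm 2020), gave algorithms for this setting. They maintain upper and lower utility bounds on an explored part of the tree. Their main theorem says that the gap between these bounds, summed over time, is small for every exploration policy.

Their proof, the only one we know, has two steps. First, it identifies the expected gap with the expected gap along the sampled playthroughs. Second, it bounds the latter by induction from the leaves. Each subtree gets its own clock, node counts and cumulative uncertainty, and the inductive hypothesis is applied at the random number of visits to each child.

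In this paper, we remove the induction. Each visit to a node pays a charge that depends only on the number of earlier visits. Summing the charges by node instead of by round gives the bound (Theorem 5.1). The entire proof is Appendix A.1, and it uses no other result. It also improves the factor $C_T$ to $\sqrt{dC_T}$ when each path contains at most $d$ chance nodes.

The short proof exposes a problem with the first step. Playthroughs follow the *true* chance probabilities, whereas the explored game is evaluated with the *empirical* ones. The two expectations can differ, and we show that the empirical version of the inequality fails (Proposition 4.1). We therefore do not prove that version. We prove the bound, with unchanged constants, for the quantity that the original induction controls and for its average under the true probabilities. A separate argument recovers the empirical version up to lower-order terms (Theorem 6.1).

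*Summing confidence widths by visit count* is a standard device in reinforcement learning (Jaksch, Ortner, and Auer 2010; Azar, Osband, and Munos 2017). Our contribution is to show that it alone proves this theorem. Comparing empirical and true transitions at the price of a factor $1+1/d$ per level follows Azar, Osband, and Munos (2017); see also Dann et al. (2019) and Ménard et al. (2021). Kaufmann et al. (2021) and Marin Moreno et al. (2025) bound bonuses evaluated in an empirical Markov decision process, with bounds that depend on the size of the whole state space. Our counterexamples exploit the bias of adaptively chosen sample means, studied by Shin, Ramdas, and Rinaldo (2019).

## 2 Notation and Background

A *game* $G$ is played on a finite tree with root $\emptyset$ by $n$ players and chance. The set of actions at node $h$ is $A_h$, and action $a$ leads to the child $ha$. Chance acts according to distributions $\sigma_0(\cdot|h)$. For a strategy profile $\sigma$, we write $\sigma(h)$ for the probability of reaching $h$ when the players follow $\sigma$ and chance follows $\sigma_0$. Information sets only restrict the available profiles, and play no role in our bounds. We fix a player $i$ and omit the subscript.

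The *black box* plays $G$ from the root under any requested profile. For each node $h$, terminal or not, it reports a correct but possibly loose interval for the reward from $h$ onward. The length of this interval is $\Delta(h\to *)$. Rewards lie in $[0,1]$ throughout, so, as in the original proof, we take $\Delta(h\to *)\le 1$.

### 2.1 Confidence Sequences

In round $t$, an *exploration policy* chooses a profile $\sigma^t$, possibly at random and depending on the past. The black box then plays one game under $\sigma^t$. Let $\pi_t$ be the set of nodes on this playthrough, and let $k_t(h)$ be the number of visits to $h$ in rounds $1,\dots,t$.

**Definition 2.1** (Zhang and Sandholm 2021). The *pseudogame* $\hat G^t$ consists of the root and the children of all nodes visited so far. It has $N_t$ nodes, of which $C_t$ are chance nodes. At a visited chance node, chance plays its empirical action frequencies. Each node carries an upper and a lower reward, whose difference is the *width*

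$$
w^t(h)=\begin{cases}
\Delta(h\to *) & \text{if } h\in\hat G^t \text{ and } k_t(h)=0,\\[2pt]
2\rho^t(h)\,\Delta(h\to *) & \text{if } h \text{ is a chance node and } k_t(h)\ge 1,\\[2pt]
0&\text{otherwise,}
\end{cases}
$$

where

$$
\rho^t(h)=\sqrt{\frac{|A_h|\log 2+\log(t^2C_tn)}{2k_t(h)}}.
$$

Let $M_T$ be the maximum of $|A_h|\log 2+\log(2T^2C_Tn)$ over the chance nodes of $\hat G^T$, or $0$ if there are none. For $t\le T$, every visited chance node satisfies

$$
w^t(h)\le\sqrt{2M_T/k_t(h)}. \tag{2.2}
$$

## 3 Problem Statement

The *cumulative uncertainty* $U_T$ is the sum over $t\le T$ of the expected total width met by $\sigma^t$ in $\hat G^t$. The main theorem of Zhang and Sandholm (2021) asserts that, for every $T$, every player and every policy,

$$
\mathbb E\,U_T\le 2C_T\sqrt{2TM}+N_T, \tag{3.1}
$$

where their $M$ is our $M_T$.

Two points need to be made precise. First, the right side is random, so we take its expectation too. The original paper treats $M$ as a constant. We do the same at first, and then allow the realized value $M_T$.

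Second, the widths can be weighted in three ways.

**Definition 3.2.** Let $\hat\sigma^t(h)$ be the probability of reaching $h$ in $\hat G^t$ under $\sigma^t$ and the empirical frequencies. The *sampled*, *true* and *empirical* cumulative uncertainties are

$$
U_T^{\rm samp}=\sum_{t=1}^T\sum_{h\in\pi_t}w^t(h),\qquad
U_T^{\rm true}=\sum_{t=1}^T\sum_{h}\sigma^t(h)w^t(h),\qquad
U_T^{\rm emp}=\sum_{t=1}^T\sum_{h}\hat\sigma^t(h)w^t(h).
$$

Their *lagged* versions use the widths and frequencies of $\hat G^{t-1}$ in round $t$.

Read literally, the original statement concerns $U^{\rm emp}_T$. The original induction bounds $\mathbb E\,U_T^{\rm samp}$, and the equality of expectations that precedes it is valid for the lagged versions of $U^{\rm samp}_T$ and $U^{\rm true}_T$. Our goal is to settle (3.1) for all of these quantities. **Every result below holds both with and without the lag.**

## 4 Lower Bound

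We first rule out the empirical reading.

**Proposition 4.1.**

1. There are a game, a policy, a time $T$ and constants $M,N$ such that $C_T=1$, $M_T=M$ and $N_T\le N$ on every run, but
$$\mathbb E\,U_T^{\rm emp}>2\sqrt{2TM}+N.$$
2. For every even $T$, there are a game and a policy with
$$\mathbb E\,U_T^{\rm emp}\ge \frac{\sqrt T}{17}\,\mathbb E\big[2C_T\sqrt{2TM_T}+N_T\big].$$

The constructions are in Appendix B. In both, the policy moves toward uncertain nodes whose reach probability has been overestimated. By part (1), the inequality fails even if its right side is replaced by the maximum over all runs. By part (2), no constant factor repairs it when the right side is averaged.

## 5 Bounding Uncertainty via Visit Counts

We now state the main theorem.

**Theorem 5.1.** *Fix any time $T$, any player and any exploration policy. Let $M$ be a constant with $M_T\le M$ almost surely. Then:*

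1. *$U_T^{\rm samp}\le 2C_T\sqrt{2TM}+N_T$ almost surely.*
2. *$\mathbb E\,U_T^{\rm true}\le \mathbb E\big[2C_T\sqrt{2TM}+N_T\big]$.*

Proofs are in Appendix A. Intuitively, a node costs $1$ when it is first visited, and a chance node costs about $\sqrt{2M/k}$ on its $k$th visit. The policy decides when these visits happen, but it cannot change what they cost.

The argument has two further consequences.

**Corollary 5.2.** *If every path from the root contains at most $d$ visited chance nodes, then $C_T$ can be replaced by $\sqrt{dC_T}$ in Theorem 5.1.*

**Proposition 5.3.** *Theorem 5.1 remains true with the realized value $M_T$ in place of $M$.*

Thus the bound depends only on the part of the game that was actually explored.

## 6 Solving Games via Empirical Uncertainty

An algorithm cannot compute $U_T^{\rm true}$, and its certificates are controlled by $U_T^{\rm emp}$. By Proposition 4.1, some correction to (3.1) is needed for this quantity. For any fixed game, a lower-order correction suffices.

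**Theorem 6.1.** *In the setting of Theorem 5.1, let $d\ge1$ be a constant such that, almost surely, every path from the root of $\hat G^T$ contains at most $d$ visited chance nodes. Then, for every $\delta>0$,*

$$
\mathbb E\,U_T^{\rm emp}\le e^{\delta}\,\mathbb E\left[2C_T\sqrt{2TM}+N_T+\frac{d\,(1+d\sqrt{2M})\log(eT)}{2\delta}\,N_T\right].
$$

For a fixed game, $M=O(\log T)$ and $\delta=T^{-1/4}$ give the original bound plus $\tilde O(T^{1/4})$.

Now consider a two-player zero-sum game. Let $\hat\beta^t$ and $\hat\alpha^t$ be the upper and lower utilities of $\hat G^t$. The *Nash gap bound* $\varepsilon_t$ is the value of the game $\hat\beta^t$ minus the value of the game $\hat\alpha^t$. The *optimistic policy* of Zhang and Sandholm (2021) plays $\sigma^t=(x,y)$, where $x$ is optimal for the maximizer in $\hat\beta^{t-1}$ and $y$ is optimal for the minimizer in $\hat\alpha^{t-1}$.

**Corollary 6.2.** *Under the optimistic policy, $\mathbb E\min_{t<T}\varepsilon_t$ is at most $1/T$ times the bound of Theorem 6.1. For a fixed game, this is $O(\sqrt{\log(T)/T})$.*

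The convergence rate claimed for their zero-sum algorithm is therefore correct.

## 7 Conclusion and Future Research

We proved the cumulative uncertainty bound by summing over nodes instead of over rounds. The bound holds with its original constants under the true chance probabilities. Under the empirical ones it fails as stated, but holds up to lower-order terms.

Two questions remain.

1. If $C$, $M$ and $N$ are deterministic bounds on $C_T$, $M_T$ and $N_T$, is $\mathbb E\,U^{\rm emp}_T=O(C\sqrt{TM}+N)$ with an absolute constant? Proposition 4.1 does not exclude this.
2. Our counterexamples use adversarial policies. Does the uncorrected empirical bound hold for the optimistic policy?

## A Proofs of Theorems

### A.1 Theorem 5.1

Define the charge for visiting $h$ after $k$ earlier visits by

$$
c(h,k)=\mathbf 1\{k=0\}+\mathbf 1\{h\text{ is a chance node}\}\sqrt{\frac{2M}{\max(k,1)}},
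$$

and put $c^t(h)=c(h,k_{t-1}(h))$. By Definition 2.1 and (2.2), both $w^{t-1}(h)$ and $w^t(h)$ are at most $c^t(h)$.

Over the successive visits to $h$, the count $k_{t-1}(h)$ takes the values $0,1,\dots,k_T(h)-1$. Hence

$$
\sum_{t=1}^T\sum_{h\in\pi_t}c^t(h)=\sum_h\sum_{k=0}^{k_T(h)-1}c(h,k)\le N_T+2\sqrt{2M}\sum_{h\text{ chance}}\sqrt{k_T(h)}, \tag{A.1}
$$

because every visited node lies in $\hat G^T$ and $1+\sum_{k=1}^{K-1}k^{-1/2}\le2\sqrt K$. The last sum in (A.1) is at most $C_T\sqrt T$. This proves (1).

Once $\sigma^t$ has been chosen, $c^t(h)$ is determined and $h$ lies in $\pi_t$ with probability $\sigma^t(h)$. So

$$
\mathbb E\,U_T^{\rm true}\le\mathbb E\sum_{t=1}^T\sum_h\sigma^t(h)c^t(h)=\mathbb E\sum_{t=1}^T\sum_{h\in\pi_t}c^t(h),
$$

and (A.1) proves (2). ∎

### A.2 Corollary 5.2

The counts $k_T(h)$ of the chance nodes sum to at most $dT$. By Cauchy–Schwarz, the last sum in (A.1) is at most $\sqrt{dC_TT}$. ∎

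### A.3 Proposition 5.3

The proof of part (1) treats each run separately, so it applies with $M_T$. The lagged part (2) follows, because the lagged sampled and true uncertainties have the same expectation.

For part (2) without the lag, we need charges that are known before the round. Let $m_t(h)=|A_h|\log2+\log(T^2C_tn)$. Redefine $c^t(h)$ to be $1$ if $k_{t-1}(h)=0$, to be $\sqrt{2m_{t-1}(h)/k_{t-1}(h)}$ if $h$ is a previously visited chance node, and to be $0$ otherwise. Since $\sum_{k=1}^Tk^{-1/2}\le 2\sqrt T-1$, the argument of A.1 gives

$$
\mathbb E\sum_{t,h}\sigma^t(h)c^t(h)\le\mathbb E\big[N_T+C_T\sqrt{2M_T}\,(2\sqrt T-1)\big].
$$

The width $w^t(h)$ can exceed $c^t(h)$ only at a visited chance node.

- In the round of its first visit, the excess is at most $\sqrt{2M_T}-1$.
- In a later round, since $2m_{t-1}(h)\ge1$, the excess is at most
$$\sqrt{2m_t(h)}-\sqrt{2m_{t-1}(h)}\le\log\frac{C_t}{C_{t-1}}\le\frac{C_t-C_{t-1}}{C_{t-1}}.$$
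At most $C_{t-1}$ nodes are of this kind in round $t$.

The excesses therefore total at most $C_T(\sqrt{2M_T}-1)+C_T=C_T\sqrt{2M_T}$. Adding this to the bound on the charges completes the proof. ∎

### A.4 Theorem 6.1

Put $\eta=\delta/d$ and $B=1+d\sqrt{2M}$. No path in any of the pseudogames has total width more than $B$.

We use the usual stack model of sampling (Lattimore and Szepesvári 2020). For each chance node $h$, draw in advance a list of $T$ independent actions from $p=\sigma_0(\cdot|h)$, and let the $k$th visit read the $k$th entry. If $\hat p$ is the empirical distribution of the first $k$ entries, define

$$
\chi_{h,k}=\sum_{a:\,p_a>0}\frac{(\hat p_a-p_a)^2}{p_a},\qquad\text{so that}\qquad\mathbb E\,\chi_{h,k}\le\frac{|A_h|}{k}.
$$

Set $\chi_{h,k}=0$ if $k=0$ or $h$ is not a chance node.

*Changing the measure.* Fix $t$ and $s\in\{t-1,t\}$. Let $V(h)\in[0,B]$ be the expected total width from $h$ onward in $\hat G^s$, under $\sigma^t$ and the empirical frequencies. By AM–GM,

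$$
\hat p_a\le(1+\eta)p_a+\frac{(\hat p_a-p_a)^2}{4\eta p_a}
$$

when $p_a>0$, and $\hat p_a=0$ otherwise. So every visited chance node satisfies

$$
V(h)\le w^s(h)+\frac{B}{4\eta}\chi_{h,k_s(h)}+(1+\eta)\sum_ap_aV(ha).
$$

At player nodes the two measures agree. Unrolling from the root, with $(1+\eta)^d\le e^\delta$, gives

$$
V(\emptyset)\le e^\delta\sum_h\sigma^t(h)\Big[w^s(h)+\frac B{4\eta}\chi_{h,k_s(h)}\Big].
$$

After summing over $t$ and taking expectations, Theorem 5.1 bounds the width terms.

*Counting again.* We have $\chi_{h,k_s(h)}\le\chi_{h,k}+\chi_{h,k+1}$ with $k=k_{t-1}(h)$. The list of $h$ is not read on the way to $h$. This has two consequences. Conditioning on that list, as well as on the past and $\sigma^t$, leaves the probability of $h\in\pi_t$ equal to $\sigma^t(h)$. Also, the event $k_T(h)\ge1$ is independent of the list. Thus, for each chance node $h$,

$$
\mathbb E\sum_{t=1}^T\sigma^t(h)\chi_{h,k_s(h)}\le\mathbb E\sum_{k=0}^{k_T(h)-1}(\chi_{h,k}+\chi_{h,k+1})\le2|A_h|\log(eT)\Pr[k_T(h)\ge1].
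$$

The children of visited nodes are distinct nodes of $\hat G^T$, so the sum over $h$ is at most $2\log(eT)\,\mathbb E N_T$. Multiplying by $B/(4\eta)=dB/(4\delta)$ gives the remaining term. ∎

### A.5 Corollary 6.2

By the choice of $x$, the value of the game $\hat\beta^{t-1}$ is at most $\hat\beta^{t-1}(x,y)$. By the choice of $y$, the value of the game $\hat\alpha^{t-1}$ is at least $\hat\alpha^{t-1}(x,y)$. So $\varepsilon_{t-1}$ is at most the $t$th term of the lagged $U_T^{\rm emp}$. Average over $t$ and apply Theorem 6.1. ∎

## B Counterexamples

Both games have one player, perfect information and zero rewards. All estimates hold with and without the lag.

### B.1 Proposition 4.1(1)

Let $r$ be a large even integer, and put $\ell=r^3$, $m=r^2$ and $T=\ell^2+2m\ell$.

*The game.* The root is a chance node with $\ell$ equally likely actions. After each of them, the player may *stop*, reaching a leaf with interval $[0,0]$, or *go*, reaching a decision node with $m$ leaves as children. All nodes other than the stop leaves have interval $[0,1]$.

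*The policy.* Pair up the root's actions in advance, and stop everywhere for $\ell^2$ rounds. Then *select* the more frequently observed action of each pair, breaking ties arbitrarily. From then on, after a selected action, go to an unvisited leaf whenever one remains. Stop in all other cases. On every run,

$$
C_T=1,\qquad M_T=M:=\ell\log2+\log(2T^2),\qquad N_T\le N:=1+3\ell+m\ell/2.
$$

*The root.* Since $T=O(\ell^2)$, the root contributes at least

$$
\sum_{t=1}^{T-1}\sqrt{\frac{2\ell\log 2}{t}}\ge\sqrt{2\ell\log2}\,(2\sqrt T-2)=2\sqrt{2TM}-o(\ell).
$$

*A selected action.* Fix a pair, and let $X$ be the count of its selected action $a$ in the first $\ell^2$ rounds. The difference of the two counts in the pair is a sum of i.i.d. centered variables bounded by $1$, with total variance $2\ell$. By the central limit theorem, for large $r$,

$$
\mathbb EX\ge\ell+(1-o(1))\sqrt{\ell/\pi}\ge\ell+\sqrt\ell/2.
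$$

Let $Y_j$ be the count of $a$ in the next $j$ rounds. It is $\mathrm{Binomial}(j,1/\ell)$ and independent of $X$. Write $P_j=\Pr[Y_j<m]$.

Consider round $t=\ell^2+j+1$, where $0\le j<2m\ell$. Suppose that $Y_j<m$ and that round $t$ does not draw $a$. Then $\sigma^t$ leads from $a$ to an unvisited node of width $1$, and the empirical frequency of $a$ is at least $(X+Y_j)/t$. Since $\mathbb E|Y_j-j/\ell|\le\sqrt{2m}$,

$$
\frac{\mathbb E\big[(X+Y_j)\mathbf 1\{Y_j<m\}\big]}{t}
\ge\frac{(\ell+\sqrt\ell/2+j/\ell)P_j-\sqrt{2m}}{t}
\ge\Big(1+\frac1{4\sqrt\ell}\Big)\frac{P_j}{\ell}-\frac{\sqrt{2m}}{\ell^2}
$$

for large $r$. With $Y=Y_{2m\ell}$, the inequality $(m-Y)_+\le(Y-2m)^2/(4m)$ gives

$$
\sum_j\frac{P_j}{\ell}=\mathbb E\min(Y,m)\ge m-\frac12.
$$

Round $t$ avoids $a$ with probability $1-1/\ell$, independently of the past. Summing over $j$, the expected contribution of the nodes below $a$ is at least

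$$
\Big(1-\frac1\ell\Big)\Big[\Big(1+\frac1{4\sqrt\ell}\Big)\Big(m-\frac12\Big)-2\sqrt2\Big]=m+\frac{\sqrt r}{4}-O(1).
$$

There are $\ell/2$ selected actions, so

$$
\mathbb E\,U_T^{\rm emp}\ge2\sqrt{2TM}+N+\frac{\ell\sqrt r}{8}-O(\ell).
$$

This exceeds $2\sqrt{2TM}+N$ for large $r$. ∎

### B.2 Proposition 4.1(2)

The root is a chance node. It takes a *rare* action with probability $1/T$ and otherwise ends the game. After the rare action, the player may stop, or go down a chain of $D$ single-action chance nodes. Internal nodes have interval $[0,1]$, and leaves have interval $[0,0]$.

Let $E$ be the event that the first $T/2$ rounds all draw the rare action. The policy goes in round $T/2$ if all earlier rounds were rare, and goes in every later round if $E$ occurred. Otherwise it stops.

The chain is entered exactly on $E$. There $C_T=D+1$, $N_T=D+5$ and $M_T=\log D+O(1)$. Off $E$, these quantities do not depend on $D$. So, as $D\to\infty$ with $T$ fixed,

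$$
\mathbb E\big[2C_T\sqrt{2TM_T}+N_T\big]=(2+o(1))\Pr[E]\,D\sqrt{2T\log D}.
$$

Given $E$, with probability at least $1/2$ the rare action never occurs again. In each of the last $T/2$ rounds, every node of the chain then has empirical reach probability at least $1/2$ and width at least $\sqrt{2\log D}$. Hence

$$
\mathbb E\,U_T^{\rm emp}\ge\frac T8\Pr[E]\,D\sqrt{2\log D}.
$$

The ratio of the two expectations is at least $\sqrt T/(16+o(1))$, which exceeds $\sqrt T/17$ for large $D$. ∎
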